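\documentclass[reqno]{amsproc}
\usepackage{amssymb,mathtools,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}

\title{Determinant formulas and a dichotomy for the emptiness
formation probability of the six-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the evaluation of the multiple integral which represents the
emptiness formation probability of the six-vertex model with domain wall
boundary conditions. For any rectangular corner and general spectral
parameters, including the homogeneous case, we express this probability as a
ratio of Pfaffians when $\Delta=\pm1/2$, and its sixth power as a ratio of
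determinants when $\Delta=\pm1/\sqrt2$. The second formula rests on an
identity associated with the Lie algebra $E_6$. We also prove that, unless the
permanent has arithmetic circuits of polynomial size, these values and
$\Delta=0$ are the only ones at which a fixed power of the inhomogeneous
probability has such circuits.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The partition function of the six-vertex model with domain wall boundary
conditions is a determinant, for any anisotropy $\Delta$ and any spectral
parameters \cite{ICK}. Its correlation functions are known in a less explicit
form. The emptiness formation probability (EFP) of a corner with $s$ rows is
an $s$-fold integral, found by Colomo and Pronko \cite{CP07} and rederived
from an antisymmetrization relation by Cantini, Colomo and Pronko
\cite[Theorem 1]{CCP}. In a second representation \cite{CDP}, the number of
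integrations again grows with the lattice.

To our knowledge, these integrals have been reduced to a determinant or a
Pfaffian in two situations. One is the free-fermion case $\Delta=0$, see
\cite{CP13}. The other is the ice point, where all weights are equal. There,
the determinant conjectured for square corners in \cite{CP24} was proved by Li
\cite{Li}, and a Pfaffian for rectangular corners was obtained by Liao
\cite{Liao}.

The purpose of this paper is to find all values of $\Delta$ at which the EFP,
like the partition function, has a closed form for general spectral
parameters. We evaluate the integral at $\Delta=\pm1/2$ and
$\Delta=\pm1/\sqrt2$, see Theorem~\ref{closed}. In particular, this covers the
homogeneous model with any positive weights on these four curves of the phase
diagram. For every remaining $\Delta\ne0$ we reduce the permanent to the
inhomogeneous EFP, see Theorem~\ref{hard}. Under Valiant's conjecture, the
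list is thus complete.

Several ideas come from earlier work. The splitting of the Izergin-Korepin
determinant into two Vandermonde blocks at a cubic root of unity is due to
Stroganov and Okada \cite{S,O06}, and our Pfaffian is derived from an identity
of Okada \cite{O98}. The exponent six is a Dynkin index. Its appearance is an
instance of the known relation between the basic module of an affine Lie
algebra and determinant line bundles \cite{KNR}. Hardness results for the
six-vertex model on general and planar graphs were proved in \cite{CFX,CFS}.
They do not apply here, since our graph is a square and its weights are
integrable.

\section{Preliminaries}

We use the conventions of \cite{CCP}. On the $N\times N$ lattice, the external
arrows point outwards on the left and right, and inwards on the top and
bottom. Rows are counted from the top and columns from the right. The vertex
in row $k$ and column $j$ has weights
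\[
a=\sin(\lambda_j-\nu_k+\eta),\qquad b=\sin(\lambda_j-\nu_k-\eta),\qquad
c=\sin2\eta,
\]
and $\Delta=\cos2\eta$. Put $x_k=e^{2\rmi\nu_k}$,
$y_j=e^{2\rmi(\lambda_j-\eta)}$, $q=e^{4\rmi\eta}$ and $y^+=qy$. Up to a
common factor, the weights become
\[
a=q^{-1/2}(y_j^+-x_k),\qquad b=y_j-x_k,\qquad
c=(q^{1/2}-q^{-1/2})\sqrt{x_ky_j}.
\]
For $\Delta=\pm1$ we use instead $a=y_j^+-x_k$, $b=\pm(y_j-x_k)$, $c=1$, with
$y^+=y+1$ and $q=1$.

Let $y^{(l)}$ be the $l$-th iterate of the map $y\mapsto y^+$, and let
$p\in\{2,3,\dots,\infty\}$ be the order of this map. Since
$4\Delta^2=q+2+q^{-1}$, the orders $p=2,3,4$ correspond to $\Delta=0$,
$\pm1/2$, $\pm1/\sqrt2$, respectively.

For lists of variables $X$ and $Y$, write
\[
[X,Y]=\prod_{x\in X}\prod_{y\in Y}(x-y),\qquad
V(X)=\prod_{i<j}(x_j-x_i).
\]
Let $\varphi(X,Y)$ be the matrix with entries
$\varphi(x,y)=1/\big((x-y)(x-y^+)\big)$. For $|X|=|Y|=n$, the Izergin-Korepin
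polynomial is
\begin{equation}\label{IK}
K(X|Y)=(-1)^{n(n-1)/2}\,\frac{[X,Y][X,Y^+]}{V(X)V(Y)}\det\varphi(X,Y).
\end{equation}
It is symmetric in each list, has degree at most $n-1$ in each variable, and
satisfies
\begin{equation}\label{rec}
K(X\cup y|Y\cup y)=[X,y^+][y,Y^+]\,K(X|Y).
\end{equation}
In particular, $K(Y|Y)=\prod_{i\ne j}(y_i-y_j^+)$. For
$X=(x_1,\dots,x_N)$ and $Y=(y_1,\dots,y_N)$, the partition function equals
$K(X|Y)$ up to a constant and a monomial in the square roots of the variables
\cite{ICK}.

An \emph{arithmetic circuit} computes a rational function from its variables
and complex constants by the four arithmetic operations. Its size is the
number of operations. Determinants have circuits of polynomial size, and
Valiant's conjecture $\mathrm{VP}\ne\mathrm{VNP}$ says that permanents do not
\cite{V,B}. We shall use Strassen's theorem \cite{St}: if a circuit computes a
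polynomial, divisions can be removed at a cost polynomial in the size and the
degree. This is done by computing with truncated Taylor series at a generic
point.

\section{Emptiness formation probability}

For $s\leq r\leq N$, the EFP $F_N^{(r,s)}$ is the probability that all
vertices in the $s\times(N-r)$ top-left corner have left and down arrows, and
hence weight $a$. Split the parameters as
\[
X_1=(x_1,\dots,x_s),\quad X_2=(x_{s+1},\dots,x_N),\quad
Y_1=(y_1,\dots,y_r),\quad Y_2=(y_{r+1},\dots,y_N).
\]
Each line carries an odd number of $c$-vertices. Therefore
$P=F_N^{(r,s)}K(X|Y)$ is a polynomial of degree at most $N-1$ in each
variable. It is divisible by $[X_1,Y_2^+]$, and it is symmetric in $Y_1$ by
the Yang-Baxter relation.

We start from an inhomogeneous form of the known representation. Formulas of
this kind go back to \cite{CP07}; we include a proof for completeness.

\begin{proposition}\label{sum}
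We have
\begin{equation}\label{efpsum}
F_N^{(r,s)}=\sum_{\substack{B\sqcup C=Y_1\\ |B|=s}}
\frac{K(X_1|B)\,K(B\cup X_2|Y)}{K(B|B)\,K(X|Y)}\,
\frac{[X_1,C][X_1,Y_2^+]}{[B,C][B,Y_2^+]}.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. After multiplication by
$K(X|Y)/[x_1,Y_2^+]$, both sides are polynomials in $x_1$ of degree less than
$r$. By symmetry in $Y_1$, it suffices to compare them at $x_1=y_1$.

At this value the top-right vertex must be a $c$-vertex. The first row and
column then freeze, and the left-hand side becomes $F_{N-1}^{(r-1,s-1)}$. On
the right, only terms with $y_1\in B$ survive. Apply \eqref{rec} to the four
factors $K$. All factors containing $y_1$ cancel, and what remains is
\eqref{efpsum} for the smaller lattice.
\end{proof}

Put $\pi_r(z)=[z,Y_1][z,Y_2^+]$. Writing the sum as a sum of residues gives
\begin{multline}\label{efpint}
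F_N^{(r,s)}=\frac{\prod_{x\in X_1}\pi_r(x)}{s!}\oint\cdots\oint
\frac{K(X_1|z_1,\dots,z_s)\,K(z_1,\dots,z_s,X_2|Y)}{K(X|Y)}\\
\times\prod_{j\ne k}\frac{z_j-z_k}{z_j-z_k^+}
\prod_{j=1}^s\frac{\rmd z_j}{2\pi\rmi\,[X_1,z_j]\,\pi_r(z_j)}.
\end{multline}
Here and below, the contour consists of small circles around the points of
$Y$. By continuity, \eqref{efpint} remains valid when parameters within $X$ or
within $Y$ coincide. It is the counterpart of \cite[Theorem 1]{CCP}, the two
factors $K$ in the numerator playing the roles of $h_{s,s}$ and $h_{N,s}$.

Now let $p\leq4$. Call the parameters \emph{regular} if
\begin{itemize}
\item $K(X|Y)\ne0$, and $x_k\ne y_j,qy_j$ for all $j,k$;
\item two of the $x$'s, or two of the $y$'s, have equal $p$-th powers only if
they are equal.
\end{itemize}
Generic parameters are regular, and so are those of the homogeneous model with
positive weights. We choose the circles so that $z^p$ is injective on the
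union of the closed discs.

Introduce the spaces of rational functions
\begin{align*}
\mathcal U&=\big\{z^{-1}\big(R(z)-R(qz)\big):\ R(z)=A(z)/[z,X_1],\ \deg A<s\big\},\\
\mathcal V_0&=\big\{z^{-1}\big(R(z)-R(z/q)\big):\ R(z)=A(z)/[z,Y],\ \deg A<N\big\},
\end{align*}
where $A$ is a polynomial. They are spanned by the functions $\varphi(x,z)$,
$x\in X_1$, and $\varphi(z,y)$, $y\in Y$, respectively, with derivatives in
$x$ or $y$ included when parameters coincide. Let
$\mathcal V\subset\mathcal V_0$ consist of the functions vanishing on $X_2$,
with multiplicities. For regular parameters,
$\dim\mathcal U=\dim\mathcal V=s$.

\begin{lemma}\label{chains}
There are functions $f_1,\dots,f_{p-1}$ and $g_1,\dots,g_{p-1}$, and
nonnegative integers $n_a$ and $m_b$, such that
\[
\{z^{pk}f_a(z):\ 0\leq k<n_a\},\qquad \{z^{pk}g_b(z):\ 0\leq k<m_b\}
\]
are bases of $\mathcal U$ and $\mathcal V$, respectively.
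\end{lemma}

\begin{proof}
For a finite-dimensional space $U$ of rational functions, put
$U'=\{u\in U:z^pu\in U\}$. Call $u,z^pu,\dots,z^{pk}u$ a chain. We claim that
$U$ has a basis made of $\dim U/U'$ chains.

If $U\ne0$, then $U'\ne U$, because multiplication by $z^p$ has no
eigenvector. By induction, $U'$ has a basis of $\varrho=\dim U'/U''$ chains.
Since $U'\cap z^pU'=z^pU''$, the space $U'+z^pU'$ has dimension
$\dim U'+\varrho$. Hence these chains, each prolonged by one element, form a
basis of it. Completing to a basis of $U$ with chains of length one proves the
claim.

For $R$ as in the definition of $\mathcal U$, the function $z^pR$ is a
function of the same form plus a polynomial of degree less than $p$. Thus
\[
z^p\mathcal U\subset\mathcal U+\langle1,z,\dots,z^{p-2}\rangle,
\]
and $\dim\mathcal U/\mathcal U'\leq p-1$. The same inclusion holds for
$\mathcal V_0$, and multiplication by $z^p$ preserves vanishing on $X_2$. So
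$\dim\mathcal V/\mathcal V'\leq p-1$ as well.
\end{proof}

The proof constructs $f=(f_a)$ and $g=(g_b)$ by linear algebra. They depend on
$s$ but not on $r$. If $n_a=0$ we put $f_a=0$, and similarly for $g_b$. All
dependence on $r$ will enter through
\[
\rho=\frac{[X_1,qY_2]}{[X_1,Y_2]},\qquad
\rmd\sigma_r(z)=\frac{[X_1,qz][z,qY_1][z,Y_2]}{[z,X_2]}\,
\frac{\rmd z}{2\pi\rmi}.
\]
For the homogeneous model, the density of $\rmd\sigma_r$ is
$(x-qz)^s(z-qy)^r(z-y)^{N-r}(z-x)^{s-N}$. For $u,v\in\C^2$ we write
$u\wedge v=u_1v_2-u_2v_1$.

For $p=3$, let $R_1,R_2,\dots$ be the functions $z^{3k}f_a(z)g_b(z)$ with
$0\leq k<n_a+m_b-s$. Define a skew-symmetric matrix, of even order at most
$2s$, by
\[
\mathcal A_r=\begin{pmatrix}A&B\\-B^{\mathsf T}&0\end{pmatrix},\qquad
B_{il}=\oint z^iR_l(z)\,\rmd\sigma_r(z),
\]
\[
A_{ij}=\oint\!\!\oint z^iw^j\,
\frac{\big(f(z)\wedge f(w)\big)\big(g(z)\wedge g(w)\big)}{w^3-z^3}\,
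\rmd\sigma_r(z)\,\rmd\sigma_r(w),\qquad 0\leq i,j<s.
\]

For $p=4$, put $h(z)=(1,z^2)$, $l_1=\lceil s/2\rceil$ and
$l_2=\lfloor s/2\rfloor$. We use a $27$-dimensional space
$W=W_0\oplus\dots\oplus W_4$. The table below defines an integer $d_\mu$ for
each standard basis vector $\mu$, and an operator $E=E(f,g,h)$ mapping $W_k$
to $W_{k+1}$, with $W_5=0$. The dot and cross products are the usual bilinear
ones on $\C^3$.
\begin{equation}\label{table}
\begin{array}{l|l|l|l}
\text{space}&\mu&d_\mu&\text{action of }E\\ \hline
W_0=\C^3&e_a&-n_a&u\mapsto(f\cdot u)\,g\otimes h\\
W_1=\C^3\otimes\C^2&e_b\otimes e_c&m_b+l_c-s&
u\otimes v\mapsto(h\wedge v)\,f\otimes(g\times u)\\
W_2=\C^3\otimes\C^3&e_a\otimes e_b&n_a-m_b&
u\otimes v\mapsto(g\cdot v)\,(f\times u)\otimes h\\
W_3=\C^3\otimes\C^2&e_a\otimes e_c&l_c-n_a&
u\otimes v\mapsto(f\cdot u)(h\wedge v)\,g\\
W_4=\C^3&e_b&m_b&u\mapsto0
\end{array}
\end{equation}
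Write $E(z)=E(f(z),g(z),h(z))$. Let $\mathcal M_r$ have rows $(\mu,i)$ with
$0\leq i<d_\mu$, columns $(\nu,j)$ with $0\leq j<-d_\nu$, and entries
\begin{equation}\label{Mr}
\sum_{k=1}^4\oint\cdots\oint
\frac{z_1^{4i}\,\big(E(z_1)\cdots E(z_k)\big)_{\mu\nu}\,z_k^{4j}}
{(z_1^4-z_2^4)\cdots(z_{k-1}^4-z_k^4)}\prod_{t=1}^k\rmd\sigma_r(z_t).
\end{equation}
At most one $k$ contributes to each entry. Since $\sum_\mu d_\mu=0$, the
matrix is square. Its order is at most $6s$.

\begin{theorem}\label{closed}
Let the parameters be regular and $1\leq s\leq r\leq N$. Then
\begin{align}
F_N^{(r,s)}&=\rho\,\frac{\Pf\mathcal A_r}{\Pf\mathcal A_N}
&&\text{for }\Delta=\pm\tfrac12,\label{p3}\\
\big(F_N^{(r,s)}\big)^6&=\rho^6\,\frac{\det\mathcal M_r}{\det\mathcal M_N}
&&\text{for }\Delta=\pm\tfrac1{\sqrt2}.\label{p4}
\end{align}
In both cases the denominator is nonzero.
\end{theorem}

For positive weights the EFP is nonnegative, so \eqref{p4} determines it. Our
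second result goes in the opposite direction.

\begin{theorem}\label{hard}
Let $\Delta\in\C\setminus\{0,\pm1/2,\pm1/\sqrt2\}$ and let $d$ be a positive
integer. Suppose that the functions $\big(F_N^{(r,s)}\big)^d$ of $X$ and $Y$
have arithmetic circuits of size polynomial in $N$. Then the $m\times m$
permanent has arithmetic circuits of size polynomial in $m$.
\end{theorem}

For generic parameters, $f$ and $g$ are found by Gaussian elimination, and the
entries above are at most fourfold sums of residues at simple poles. So
Theorem~\ref{closed} provides circuits of polynomial size, and so does formula
\eqref{p2} below for $\Delta=0$. This gives the following dichotomy.

\begin{corollary}
Assume $\mathrm{VP}\ne\mathrm{VNP}$ over $\C$. Some fixed positive power of the
inhomogeneous EFP has circuits of polynomial size if and only if
$\Delta\in\{0,\pm1/2,\pm1/\sqrt2\}$.
\end{corollary}

\section{Pfaffian and determinant relations}

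Given distinct points $Z_1,\dots,Z_s$, vectors $f^1,\dots,f^s$, and block
sizes $n_a$ with sum $s$, put
\[
D_f=\det\big[Z_j^kf^j_a\big].
\]
The rows are labelled by $j$, and the columns by $(a,k)$, $0\leq k<n_a$, in
lexicographic order. Define $D_g$ and $D_h$ in the same way, with block sizes
$m_b$ and $l_c$.

Two relations for these determinants are needed. The first is a bordered
version of Okada's identity.

\begin{proposition}\label{okada}
Let $f^j,g^j\in\C^2$, and put
$\Omega_{ij}=(f^i\wedge f^j)(g^i\wedge g^j)/(Z_j-Z_i)$, $\Omega_{jj}=0$. Let
$R$ be the matrix with columns $(Z_j^kf^j_ag^j_b)_{1\leq j\leq s}$,
$0\leq k<n_a+m_b-s$. Then
\begin{equation}\label{bordered}
\frac{D_fD_g}{V(Z)}=\pm\Pf\begin{pmatrix}\Omega&R\\-R^{\mathsf T}&0\end{pmatrix},
\end{equation}
where the sign does not depend on the points and vectors.
\end{proposition}

\begin{proof}
If all four block sizes are equal, there is no border, and \eqref{bordered} is
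the identity of \cite{O98}; see also \cite{IOTZ}.

In general, we may assume that $n_1\geq m_1\geq m_2\geq n_2$. Add a set $S_1$
of $n_1-m_2$ points with vectors $(f,g)=(e_2,e_2)$, and a set $S_2$ of
$n_1-m_1$ points with vectors $(e_2,e_1)$. There are now $2n_1$ points. Apply
Okada's identity with all block sizes equal to $n_1$.

The entries of $\Omega$ between two new points vanish. The column of a new
point $\zeta$ is $(f^j_1g^j_1/(\zeta-Z_j))_j$ for $\zeta\in S_1$, and
$(-f^j_1g^j_2/(\zeta-Z_j))_j$ for $\zeta\in S_2$. In each determinant, a new
point shortens one block by one, and multiplies the corresponding component of
the vectors by $Z_j-\zeta$.

Now send the new points to infinity at the same rate. Up to signs, the leading
terms of the two sides are the two sides of \eqref{bordered}, multiplied by
the same factor
$\prod_{i=1,2}V(S_i)\prod_{\zeta\in S_i}\zeta^{-|S_i|}$.
\end{proof}

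The second relation involves three determinants.

\begin{proposition}\label{E6}
Let $Z_1,\dots,Z_L$ be distinct, let $f^j,g^j\in\C^3$ and $h^j\in\C^2$, and put
$E_j=E(f^j,g^j,h^j)$. For any block sizes, let $M$ be the matrix, indexed as
$\mathcal M_r$, with entries
\[
M_{(\mu,i),(\nu,i')}=\sum_{k=1}^4\ \sideset{}{'}\sum_{j_1,\dots,j_k}
\frac{Z_{j_1}^i\,(E_{j_1}\cdots E_{j_k})_{\mu\nu}\,Z_{j_k}^{i'}}
{(Z_{j_1}-Z_{j_2})\cdots(Z_{j_{k-1}}-Z_{j_k})},
\]
where the prime means that adjacent indices are different. Then
\begin{equation}\label{sixth}
\det M=C_0\Bigg(\sum_{S\subset\{1,\dots,L\},\ |S|=s}
\frac{D_fD_gD_h}{V(Z)}\bigg|_S\Bigg)^6,
\end{equation}
where $C_0\ne0$ depends only on the block sizes.
\end{proposition}

The proof is given in Appendix~\ref{appa}.

\begin{proof}[Proof of Theorem~\ref{closed}]
Put $Z_j=z_j^p$, $f^j=f(z_j)$ and $g^j=g(z_j)$. By \eqref{IK} and
Lemma~\ref{chains},
\begin{align*}
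V(z)K(X_1|z_1,\dots,z_s)&\propto D_f\prod_j[X_1,z_j][X_1,qz_j],\\
V(z)K(z_1,\dots,z_s,X_2|Y)&\propto D_g\prod_j\frac{[z_j,Y][z_j,qY]}{[z_j,X_2]},
\end{align*}
with constants independent of $z$ and $r$. For the second formula, extend the
basis of $\mathcal V$ to one of $\mathcal V_0$; the matrix in \eqref{IK} then
becomes block triangular.

Substitute these expressions in \eqref{efpint} and divide by $F_N^{(N,s)}=1$.
We obtain $I_N\ne0$ and
\[
F_N^{(r,s)}=\rho\,\frac{I_r}{I_N},\qquad
I_r=\frac1{s!}\oint\cdots\oint\frac{D_fD_g}{\prod_{j\ne k}(z_j-qz_k)}
\prod_{j=1}^s\rmd\sigma_r(z_j).
\]
Constant factors in $I_r$ may therefore be ignored.

For $p=2$, the integrand is $V(z)^2\prod_jf_1(z_j)g_1(z_j)$. This gives a
Hankel determinant, as expected at the free-fermion point:
\begin{equation}\label{p2}
I_r=\det_{0\leq i,j<s}\Big[\oint z^{i+j}f_1(z)g_1(z)\,\rmd\sigma_r(z)\Big].
\end{equation}

For $p=3$, we have $\prod_{j\ne k}(z_j-qz_k)\propto V(Z)/V(z)$. So the
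integrand is proportional to $V(z)$ times the Pfaffian \eqref{bordered}. Since
the Pfaffian is antisymmetric in the $z_j$, we can replace $V(z)/s!$ by
$\prod_jz_j^{j-1}$. Each term of its expansion then factorizes into single and
double integrals, as in de Bruijn's formula \cite{dB}. These terms add up to
$\Pf\mathcal A_r$, which proves \eqref{p3}.

For $p=4$, we have
\[
\prod_{j\ne k}(z_j-qz_k)\propto \frac{V(Z)}{V(z_1^2,\dots,z_s^2)},\qquad
V(z_1^2,\dots,z_s^2)=\pm D_h,
\]
with $h^j=h(z_j)$. So the integrand is proportional to $D_fD_gD_h/V(Z)$.
Multiply $g(z)$ by $[z,Y]$ and divide the measure by the same polynomial. This
changes neither $I_r$ nor $\mathcal M_r$, and makes $f,g,h$ holomorphic inside
the contour.

The integrand of $I_r$ is now holomorphic and vanishes when two variables
coincide. By \eqref{table}, each block of $E(z)E(w)$ contains two of the three
factors
\[
f(z)\times f(w),\qquad g(z)\times g(w),\qquad h(z)\wedge h(w).
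\]
Hence $E(z)E(w)/(z^4-w^4)$ is holomorphic too, and vanishes at $z=w$.

If the poles of the measure are simple, it follows that $I_r$ is proportional
to the sum in \eqref{sixth}, and $\mathcal M_r$ equals $M$, with the residues
absorbed in the vectors $g^j$. Multiple poles are treated by splitting them,
with $f,g,h$ fixed, and passing to the limit. Thus $\det\mathcal M_r$ is
$I_r^6$ times a nonzero constant independent of $r$, which proves \eqref{p4}.
\end{proof}

\section{From EFP to the permanent}

We now prove Theorem~\ref{hard}, so that $5\leq p\leq\infty$. Call a family of
rational functions \emph{easy} if its members are ratios of polynomials whose
degrees and circuit sizes are bounded by a polynomial in the number of lattice
lines. This number will itself be polynomial in $m$. The following operations
preserve easy families:
\begin{itemize}
\item sums, products and quotients of polynomially many functions;
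\item the limit as one variable tends to zero, when it exists;
\item substitution of easy functions, when the result is defined;
\item taking a coefficient in a variable which enters polynomially.
\end{itemize}
Indeed, the coefficients of a polynomial in one variable are obtained by
interpolation, and a limit is given by the lowest coefficients of the
numerator and denominator. If a substitution annihilates the chosen
denominator, shift it by $\eps$ in a generic direction and let $\eps\to0$.
Only a bounded number of these operations will be nested.

By hypothesis, $P^d$ has circuits of polynomial size. Expand it at a generic
point, take the $d$-th root by the binomial series, and truncate at degree
$2N^2$. This shows that $P$ is easy.

From here the argument has three steps: 1) make the two determinants in
\eqref{efpsum} as general as possible, 2) degenerate the sum to a Coulomb gas
of two species, and 3) extract the permanent from that gas.

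For the first step, \eqref{rec} gives
\[
K(B\cup X_2|Y)=K(B|B)\,K(X_2|Y_2\cup C)\,[X_2,B^+][B,C^+][B,Y_2^+].
\]
Insert this and \eqref{IK} in \eqref{efpsum}, and use
$V(B)V(C)[B,C]=\pm V(Y_1)\prod_{y_j\in C}(-1)^j$, where the sign is
independent of $C$. Up to a ratio of products of linear factors, $P$ becomes
\begin{equation}\label{T}
\sum_{B\sqcup C=Y_1}
\frac{\det\varphi(X_1,B)\,\det\varphi(X_2,Y_2\cup C)}
{\prod_{y\ne y'\in C}(y-y'^{\,+})}\prod_{y_j\in C}\gamma_j,\qquad
\gamma_j=(-1)^j\frac{[X_2,y_j][Y_1\setminus y_j,y_j^+]}{[y_j,Y_2][X_1,y_j^+]}.
\end{equation}
This sum is therefore easy. Its columns can be modified by adding auxiliary
lines to the lattice.

\begin{lemma}\label{dress}
Let $k=\min(p,8)-1$. Let $X'=(x_1,\dots,x_n)$, $y_1,\dots,y_L$ and $c_{jl}$ be
independent variables, and put
\begin{equation}\label{psi}
\psi_j(x)=\sum_{l=1}^kc_{jl}\,\varphi(x,y_j^{(l)}).
\end{equation}
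There are lists $\bar X$ and $\bar Y$ of easy functions
$\bar x_{jl},\bar y_{jl}=y_j^{(l)}+O(\eps)$, $1\leq j\leq L$, $1\leq l\leq k$,
and an easy function $\Gamma\ne0$, such that for every $n$-element subset $C$
of the $y_j$,
\[
\lim_{\eps\to0}\eps^{kL}\det\varphi(\bar X\cup X',\bar Y\cup C)
=\Gamma\det\big[\varphi(x_i,y_j)+\psi_j(x_i)\big]_{i\leq n,\ y_j\in C}.
\]
\end{lemma}

\begin{proof}
Take $\bar y_{jl}=(y_j+\eps l)^{(l)}$ and
$\bar x_{jl}=(y_j+\eps\alpha_{jl})^{(l)}$, and put $\bar y_{j0}=y_j$. Multiply
the row $\bar x_{jl}$ by $\eps$. Since $k<p$, at most two of its entries
survive the limit. They lie in the columns $\bar y_{jl}$ and $\bar y_{j,l-1}$,
and equal
\[
A_{jl}=\frac{q^{-l}}{(\alpha_{jl}-l)(y_j^{(l)}-y_j^{(l+1)})},\qquad
B_{jl}=\frac{q^{-l}}{(\alpha_{jl}-l+1)(y_j^{(l)}-y_j^{(l-1)})}.
\]
Their ratio is a nonconstant M\"obius function of $\alpha_{jl}$. So we can
solve $c_{jl}A_{jl}+c_{j,l-1}B_{jl}=0$ for $\alpha_{jl}$, with $c_{j0}=1$.

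For each $y_j\in C$, add to its column the columns $\bar y_{jl}$ with
coefficients $c_{jl}$. The matrix becomes block triangular, with a triangular
auxiliary block, and the claim follows with $\Gamma=\prod A_{jl}$.
\end{proof}

Since $n$ is fixed, the term $\varphi(x_i,y_j)$ in the lemma can be removed by
replacing all $c_{jl}$ with $c_{jl}/\delta$ and taking the leading term as
$\delta\to0$.

We apply this twice. First take $X_2=\bar X\cup X'$ and $Y_2=\bar Y$ in
\eqref{T}. The second determinant becomes $\det[\psi_j(x_i)]_{y_j\in C}$. Each
$\gamma_j$ has a finite nonzero limit, because
$[\bar X,y_j]/[y_j,\bar Y]\to\pm1$, and we absorb this limit in $\psi_j$.

Next, set $\psi_j=0$ for some of the $y_j$, which forces them to lie in $B$.
Use these as the auxiliary columns for the first determinant, and part of
$X_1$ as its auxiliary rows. We conclude that
\begin{equation}\label{T2}
\sum_{C\subset\{1,\dots,L\},\ |C|=n}
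\frac{\det[\chi_j(x'_i)]_{j\notin C}\ \det[\psi_j(x_i)]_{j\in C}}
{\prod_{j\ne j'\in C}(y_j-y_{j'}^+)}
\end{equation}
is easy, where $\chi_j$ and $\psi_j$ are two independent sets of functions of
the form \eqref{psi}. By partial fractions, each of them is an arbitrary
combination of the functions $1/(x-y_j^{(l)})$, $1\leq l\leq\min(p,8)$, with
coefficients summing to zero.

For the second step, let $\mathcal I$ and $\mathcal J$ be disjoint finite
sets. Label the columns by pairs $j=(i,\tau)$, with
$i\in\mathcal I\cup\mathcal J$ and \emph{colour} $\tau\in\{1,2,3,4\}$, and
order them by colour. Assign to each column a \emph{level} $\kappa_j$:
\[
\begin{array}{c|cc}
&\tau\text{ odd}&\tau\text{ even}\\ \hline
i\in\mathcal I&0&1\\
i\in\mathcal J&2&3
\end{array}
\]
Set $y_j=(1+\eps\zeta_j)^{(\kappa_j)}$ and
\[
\chi_j(x)=\frac1{x-(1+\eps\zeta_j)^{(4+\tau_j)}}
-\frac1{x-(1+\eps\zeta_j)^{(4)}},\qquad \psi_j=w_j\chi_j.
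\]
This choice is allowed, since the numbers $\kappa_j+l$,
$1\leq l\leq\min(p,8)$, cover $4,\dots,8$ modulo $p$. These five classes are
distinct because $p\geq5$.

Fix $m\leq|\mathcal I|$ and $m'\leq|\mathcal J|$, and take $n=4(m+m')$. Rescale
the $w_j$ by eight variables, one for each colour and each of the sets
$\mathcal I,\mathcal J$, and take a coefficient. In this way we keep only
those $C$ which, in each colour, contain $m$ columns from $\mathcal I$ and
$m'$ from $\mathcal J$.

For each $\tau$, put $m+m'$ of the $x_i$, and
$|\mathcal I|+|\mathcal J|-m-m'$ of the $x_i'$, at points
$(1+\eps\xi)^{(4+\tau)}$ with independent variables $\xi$. As $\eps\to0$, both
matrices in \eqref{T2}, multiplied by $\eps$, become block diagonal with one
Cauchy block for each colour.

Each of the two determinants contributes the Vandermonde product of the
$\zeta_j$, $j\in C$, of each colour. For the first determinant this holds
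because the Vandermonde products of a subset and of its complement differ by a
common factor and by factors attached to single elements of the subset. All
factors of this last kind can be absorbed in the $w_j$.

The factor $y_j-y_{j'}^+$ equals $\eps q^{\kappa_j}(\zeta_j-\zeta_{j'})$ if
$\kappa_j=\kappa_{j'}+1$. Otherwise, as $p\geq5$, it tends to a nonzero
constant depending only on the two levels. The number of columns of $C$ at
each level is fixed, so the power of $\eps$ and the constants do not depend on
$C$. Hence the sum
\begin{equation}\label{T3}
\sum_C\ \prod_{j\in C}w_j
\prod_{\substack{j<j'\in C\\ \tau_j=\tau_{j'}}}(\zeta_j-\zeta_{j'})^2
\prod_{\substack{j,j'\in C\\ \kappa_j=\kappa_{j'}+1}}\frac1{\zeta_j-\zeta_{j'}},
\end{equation}
taken over the same sets $C$, is easy.

Call the four columns with a given $i$ a \emph{cell}. In \eqref{T3}, put
$\zeta_{(i,\tau)}=\zeta_i+\eps\tau$, $w_{(i,1)}=\eps w_i$, and
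$w_{(i,\tau)}=\eps$ for $\tau>1$. If $C$ contains $u$ odd and $v$ even columns
of a cell, this cell contributes $\eps^{u+v-uv}$. For $0\leq u,v\leq2$ the
exponent is positive unless $u=v=0$ or $u=v=2$. So only unions of whole cells
survive as $\eps\to0$.

For two whole cells, the numerator in \eqref{T3} gives
$(\zeta_i-\zeta_{i'})^8$. The denominator gives the same factor if both cells
belong to $\mathcal I$ or both to $\mathcal J$, and $(\zeta_i-\zeta_{i'})^4$
otherwise. Absorbing constants in the $w_i$ and summing over $m'$, we find
that the polynomial
\[
\sum_{I\subset\mathcal I,\ |I|=m}\ \prod_{i\in I}w_i
\prod_{j\in\mathcal J}\Big(1+w_j\prod_{i\in I}(\zeta_i-\zeta_j)^4\Big)
\]
is easy.

Put $\Pi_I(t)=\prod_{i\in I}(1-\zeta_it)^4$. For $j\in\mathcal J$ take
$\zeta_j=1/t_j$, allowing repetitions, and choose constants $w_j$. Since
polynomials over $\C$ split into linear factors, the sum
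\begin{equation}\label{H}
\sum_{|I|=m}\ \prod_{i\in I}w_i\prod_jG_j\big(\Pi_I(t_j)\big)
\end{equation}
is easy for any polynomially many nonzero constants $t_j$ and any polynomials
$G_j$ of polynomially bounded degree with $G_j(0)\ne0$.

The third step uses the following fact, proved in Appendix~\ref{appb}.

\begin{lemma}\label{logs}
Let $\zeta_1,\dots,\zeta_L$ be distinct and nonzero, and put
$\ell_i=\log(1-\zeta_it)$. The series $\ell_i\ell_{i'}$, $i\leq i'$, are
linearly independent modulo $t^{L^2+L+1}$.
\end{lemma}

Let $\mathcal I$ be the set of positions in an $m\times m$ matrix, and fix
distinct nonzero constants $\zeta_i$, $i\in\mathcal I$. Denote by $e(I)$ the
number of pairs of elements of $I$ which share a row or a column. Put
$D=m^4+m^2+1$.

By Lemma~\ref{logs}, there is a linear functional $\mathcal L$ on
$\C[t]/(t^D)$ whose value on $\ell_i\ell_{i'}$ is $1/32$ if $i\ne i'$ share a
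row or a column, and zero otherwise. Then
\[
\mathcal L\big((\log\Pi_I)^2\big)=e(I).
\]
Let $G(y)$ be the Taylor polynomial of $(\log y)^2$ at $y=1$ of degree $D-1$.
Since $\Pi_I(0)=1$, we have $(\log\Pi_I)^2\equiv G(\Pi_I)$ modulo $t^D$. On
polynomials of degree at most $4mD$, the functional $\mathcal L$ is a
combination of evaluations at $4mD+1$ distinct nonzero points $t_j$. So there
are constants $\omega_j$ such that
\[
e(I)=\sum_j\omega_j\,G\big(\Pi_I(t_j)\big)\qquad\text{whenever }|I|=m.
\]

In \eqref{H}, take $G_j=\sum_{k\leq m^2}(\theta\omega_jG)^k/k!$, where $\theta$
is a generic constant. The product over $j$ is a polynomial in $\theta$ of
polynomially bounded degree, congruent to $\exp(\theta e(I))$ modulo
$\theta^{m^2+1}$. By interpolation in $\theta$, the sums
$\sum_{|I|=m}e(I)^k\prod_{i\in I}w_i$, $0\leq k\leq m^2$, are easy. Hence so is
their linear combination
\[
\sum_{|I|=m}\ \prod_{k=1}^{m^2}\Big(1-\frac{e(I)}k\Big)\prod_{i\in I}w_i.
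\]
Only the sets with $e(I)=0$ contribute, so this is the permanent of the matrix
$(w_i)$. Theorem~\ref{hard} is proved.

To conclude, we have evaluated the integral for the EFP at $\Delta=\pm1/2$ and
$\Delta=\pm1/\sqrt2$, and shown that, under Valiant's conjecture, no further
value $\Delta\ne0$ admits an evaluation of polynomial size for general
spectral parameters. Two questions are left open. We do not know whether the
exponent in \eqref{p4} can be lowered. Also, Theorem~\ref{hard} does not
exclude closed formulas for the homogeneous model alone at other values of
$\Delta$; it only excludes their extension to the inhomogeneous one.

\appendix
\numberwithin{equation}{section}

\section{Proof of Proposition \ref{E6}}\label{appa}

We compute one matrix element of the affine algebra $\widehat E_6$ at level six
in two ways.

Let $Q$ be the lattice of triples
$(n,m,l)\in\mathbb Z^3\oplus\mathbb Z^3\oplus\mathbb Z^2$ whose three
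coordinate sums have a common value $|n|$. Equip it with the form
$n\cdot n'+m\cdot m'+l\cdot l'-|n||n'|$. Put $\beta_{abc}=(e_a,e_b,e_c)$, so
that
\[
(\beta_{abc},\beta_{a'b'c'})=\delta_{aa'}+\delta_{bb'}+\delta_{cc'}-1.
\]
The vector $\beta_{111}$ and the five differences $e_{i+1}-e_i$ in the three
summands form a basis of $Q$ with Dynkin diagram $E_6$. The Lie algebra
$\mathfrak g=E_6$ is graded by $|n|$, and the roots of degree one are the
$\beta_{abc}$. The block sizes define a vector $\Lambda=(n,m,l)\in Q$.

The bimultiplicative function
\[
\epsilon\big((n,m,l),(n',m',l')\big)=
(-1)^{\sum_{a>a'}n_an'_{a'}+\sum_{b>b'}m_bm'_{b'}+\sum_{c>c'}l_cl'_{c'}}
\]
satisfies $\epsilon(\alpha,\beta)\epsilon(\beta,\alpha)=(-1)^{(\alpha,\beta)}$.
We use it in the Frenkel-Kac construction \cite{FK} of the basic (level one)
module $\mathbb L$, which has the following properties. The root vectors of
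$\mathfrak g$ obey $[e_\alpha,e_\beta]=\epsilon(\alpha,\beta)e_{\alpha+\beta}$
when $\alpha+\beta$ is a root. The states of weight $\Lambda$ have energy at
least $(\Lambda,\Lambda)/2$, with equality on a single line. For a suitably
normalized covector $\langle\Lambda|$ dual to this line, the currents satisfy
\begin{equation}\label{FK}
\langle\Lambda|e_{\beta_1}(Z_1)\cdots e_{\beta_k}(Z_k)|0\rangle
=\prod_{i<j}\epsilon(\beta_i,\beta_j)(Z_i-Z_j)^{(\beta_i,\beta_j)}
\end{equation}
if $\sum\beta_j=\Lambda$, and the left-hand side is zero otherwise.

The roots of degree zero generate
$\mathfrak{sl}_3\oplus\mathfrak{sl}_3\oplus\mathfrak{sl}_2$. If $\alpha$ is a
root of one summand, then $\epsilon(\alpha,\beta_{abc})$ depends only on the
corresponding index. Hence $e_a\otimes e_b\otimes e_c\mapsto e_{\beta_{abc}}$
identifies the degree one part $\mathfrak g_1$ with the tensor product of the
three vector representations. Let $J_j(Z)$ be the current of the element
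$f^j\otimes g^j\otimes h^j\in\mathfrak g_1$.

If $f^j=e_{a_j}$ for all $j$, then
\[
D_f=\prod_{\substack{i<j\\ a_i>a_j}}(-1)
\prod_{\substack{i<j\\ a_i=a_j}}(Z_j-Z_i)
\]
when each $a$ occurs $n_a$ times, and $D_f=0$ otherwise. The same holds for
$D_g$ and $D_h$. Comparing with \eqref{FK} and using multilinearity, we get
\[
\langle\Lambda|J_1(Z_1)\cdots J_s(Z_s)|0\rangle
=(-1)^{(\Lambda,\Lambda)/2-s}\,\frac{D_fD_gD_h}{V(Z)}.
\]
This vanishes when two points with equal vectors merge. Consider
\[
\Theta=\exp J_1(Z_1)\cdots\exp J_L(Z_L),
\]
understood as a power series in the currents. Its matrix element
$\langle\Lambda|\Theta|0\rangle$ in $\mathbb L$ is, up to sign, the sum in
\eqref{sixth}. In $\mathbb L^{\otimes6}$ each current is a sum of six commuting
copies. So the matrix element between $\langle\Lambda|^{\otimes6}$ and the
vacuum is the sixth power of that sum.

For the second computation, regard the $27$ integers $d_\mu$ in \eqref{table}
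as linear functions of $\Lambda$, and write $d_\mu=(\Lambda,\mu)$. These $\mu$
are the weights of a minuscule $\mathfrak g$-module. Under
$\mathfrak{sl}_3\oplus\mathfrak{sl}_3\oplus\mathfrak{sl}_2$ it decomposes as
\[
W_0\oplus\dots\oplus W_4=
(\bar3,1,1)\oplus(1,3,2)\oplus(3,\bar3,1)\oplus(\bar3,1,2)\oplus(1,3,1).
\]
The action $\mathfrak g_1\otimes W_k\to W_{k+1}$ is nonzero for $k\leq3$, and
an equivariant map between these spaces is unique up to a scalar. After
rescaling the $W_k$, the element $f\otimes g\otimes h$ therefore acts as
$E(f,g,h)$.

Each root has scalar product $1$ with six weights, $-1$ with six weights, and
$0$ with the rest. This gives the bound $6s$ on the order of $M$, and also
\begin{equation}\label{index}
\sum_\mu(\Lambda,\mu)\,\mu=6\Lambda.
\end{equation}

Let $\mathbb F$ be the Fock space of $27$ charged free fermions
$\psi_\mu,\psi_\mu^*$. By \eqref{index}, the currents
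\[
J_j(Z)=\sum_{\mu,\nu}(E_j)_{\mu\nu}:\!\psi_\mu(Z)\psi^*_\nu(Z)\!:
\]
belong to an integrable representation of $\widehat{\mathfrak g}$ of level six.
Let $\langle d|$ be dual to the lowest energy state with charges $d_\mu$. It is
obtained from the dual vacuum by applying fermion modes. Their contractions
with $\psi_\mu(Z)$ are $Z^i$, $0\leq i<d_\mu$, and those with $\psi_\nu^*(Z)$
are $Z^{i'}$, $0\leq i'<-d_\nu$.

Apply Wick's theorem to $\langle d|\Theta|0\rangle$. Closed loops vanish,
because a product of operators $E_j$ raises the degree and so has zero trace.
An open line contains at most four currents, and adjacent ones have different
indices because $E_j^2=0$. The open lines thus give the entries of $M$, up to
signs which can be absorbed in the rows and columns. Hence
$\langle d|\Theta|0\rangle=\pm\det M$.

It remains to compare the two matrix elements. In both $\mathbb F$ and
$\mathbb L^{\otimes6}$, the vacuum generates an integrable highest weight
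module of level six with trivial top space. Such a module is irreducible
\cite[Corollary 10.4]{K}, so the two submodules are isomorphic. They contain a
nonzero vector of weight $6\Lambda$ and energy $3(\Lambda,\Lambda)$, because
their weights are invariant under translations in the affine Weyl group.

In $\mathbb L^{\otimes6}$, a state with weights $\Lambda_1,\dots,\Lambda_6$
summing to $6\Lambda$ has energy at least
\[
\tfrac12\sum_i(\Lambda_i,\Lambda_i)\geq3(\Lambda,\Lambda),
\]
and the last inequality is an equality only if all $\Lambda_i=\Lambda$.

In $\mathbb F$, a state with charges $k_\mu$ and weight
$\sum_\mu k_\mu\mu=6\Lambda$ satisfies
$\sum k_\mu d_\mu=6(\Lambda,\Lambda)=\sum d_\mu^2$, by \eqref{index}. Its
energy is at least
\[
\tfrac12\sum k_\mu^2=3(\Lambda,\Lambda)+\tfrac12\sum(k_\mu-d_\mu)^2.
\]

So in each of the two spaces, the states of weight $6\Lambda$ and energy
$3(\Lambda,\Lambda)$ form a single line, and this line lies in the vacuum
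submodule. The covectors $\langle\Lambda|^{\otimes6}$ and $\langle d|$ are dual
to these lines. Their restrictions to the submodule are therefore proportional,
with a nonzero constant depending only on $\Lambda$. This proves \eqref{sixth}.

\section{Proof of Lemma \ref{logs}}\label{appb}

Suppose that $\Phi=\frac12\sum_{i,i'}c_{ii'}\ell_i\ell_{i'}=O(t^{L^2+L+1})$,
where the matrix $(c_{ii'})$ is symmetric. Put
$U(t)=\prod_i(1-\zeta_it)$. Then
\[
\Psi=U\Phi'=\sum_iA_i\ell_i=O(t^{L^2+L}),\qquad
A_i=U\sum_{i'}c_{ii'}\ell_{i'}',
\]
and the $A_i$ are polynomials of degree less than $L$.

The derivative $\Psi^{(L)}$ contains no logarithms. It is a rational function
with denominator $U^L$ which vanishes at infinity, so its numerator has degree
less than $L^2$. Since $\Psi^{(L)}=O(t^{L^2})$, it vanishes identically, and
$\Psi$ is a polynomial.

Continuation around $t=1/\zeta_i$ adds $2\pi\rmi A_i$ to $\Psi$. Hence $A_i=0$
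for all $i$. The functions $\ell'_{i'}$ have distinct poles and are linearly
independent, so all $c_{ii'}$ vanish.

\end{document}
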